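# Average-value Tverberg partitions by counting roots of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Simon's average-value Tverberg theorems, and of the general theorem on vanishing Fourier coefficients behind them, for all finite abelian groups. The characteristic-class computation is replaced by one observation. If nonzero polynomials of degrees at most $\alpha_1,\dots,\alpha_k$ have all of $1,2,\dots,\alpha_1+\dots+\alpha_k$ among their roots, then their root sets partition these numbers. The only topological results quoted are basic properties of the Brouwer degree and cellular approximation. The topological Tverberg theorem for prime powers is a special case.

## 1. The theorems

Let $G=\mathbb Z_{q_1}\oplus\dots\oplus\mathbb Z_{q_k}$ have order $q\ge2$. Put $\omega(t)=\exp(2\pi\sqrt{-1}\,t)$, and $\chi_\epsilon(g)=\omega(\sum_i\epsilon_ig_i/q_i)$ for $\epsilon,g\in G$. We represent the $i$-th coordinate by an integer in $[0,q_i)$.

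A *configuration* is a family $x=(x_g)_{g\in G}$ of points lying in pairwise disjoint faces of the simplex $\Delta^n$. Since $q\ge2$, these points lie in $\partial\Delta^n$. For a continuous $f:\partial\Delta^n\to\mathbb C^d$, the Fourier coefficients of $x$ are
$$c_\epsilon(x)=\frac1q\sum_{g\in G}f(x_g)\,\overline{\chi_\epsilon(g)}\in\mathbb C^d .$$

**Theorem A** (Simon [11, Theorem 3.2]). *Let $\epsilon_1,\dots,\epsilon_m\in G$, where $\epsilon_j=(\epsilon_{j1},\dots,\epsilon_{jk})$.*

*(a) Let $n=2dm+q-1$, and suppose that*
$$h=\prod_{j=1}^m\Big(\sum_{i=1}^k\epsilon_{ji}y_i\Big)^d\neq0\quad\text{in}\quad\mathbb Z[y_1,\dots,y_k]/(q_1y_1,\dots,q_ky_k).$$
*Then every continuous $f:\partial\Delta^n\to\mathbb C^d$ admits a configuration with $c_{\epsilon_j}=0$ for all $j$.*

*(b) Let $q_i=2r_i$ for $i\le k'$. Let $\epsilon_1,\dots,\epsilon_{m'}$ be those $\epsilon_j$ that have order two, and put $b_{ji}=\epsilon_{ji}/r_i\in\{0,1\}$ for $j\le m'$ and $i\le k'$. Let $n=d(2m-m')+q-1$, and suppose that*
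$$h=\prod_{j\le m'}\Big(\sum_{i\le k'}b_{ji}x_i\Big)^d\prod_{j>m'}\Big(\sum_{i\le k'}\epsilon_{ji}y_i\Big)^d\ne0\quad\text{in}\quad R=\mathbb F_2[x_i,y_i:i\le k']/(x_i^2-r_iy_i:i\le k').$$
*Then every continuous $f:\partial\Delta^n\to\mathbb R^d$ admits a configuration with $c_{\epsilon_j}=c_{-\epsilon_j}=0$ for all $j$.*

**Theorem B** (Simon [11, Theorems 2.1 and 2.2]). *Let $q=rp^k\ge2$ with $p$ prime, and let $0\le a\le k$. Let $G=H\oplus\bar G$, where $H=\mathbb Z_p^a$ and $\bar G=\mathbb Z_p^{k-a}\oplus\mathbb Z_r$. Let $f:\partial\Delta^n\to\mathbb R^d$ be continuous. In each case below there is a configuration with $f(x_{u+g})=f(x_g)$ for all $u\in H$ and $g\in\bar G$, and with the further property stated.*

1. *Suppose $n\ge(d+1)(q-1)-d[(k-a)(p-1)+r-1]$. For every $\ell\le\min\{p,r\}$ and every $S=S_{a+1}\times\dots\times S_{k+1}\subset\bar G$ with all $|S_i|=\ell$, the average*
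$$\frac1\ell\sum_{\nu=0}^{\ell-1}f(x_{\phi^\nu(s)})$$
*is the same for all $s\in S$ and all $\phi=(\phi_{a+1},\dots,\phi_{k+1})$ in which each $\phi_i$ is an $\ell$-cycle of $S_i$.*

2. *Suppose $n\ge(d+1)(q-1)-dp^{k-a}(r-1)$. The averages of $f(x_g)$ over the $p^{k-a}$ cosets of $0\oplus\mathbb Z_r$ in $\bar G$ are all equal.*

These statements contain those of [11], and differ from them in three small ways.

- Theorem A(b) is stated there only for odd $d$.
- The polynomial in A(b) is printed there with $\epsilon_{ji}$ in place of $b_{ji}$. That polynomial is the image of ours under the endomorphism $x_i\mapsto r_ix_i$, $y_i\mapsto y_i$ of $R$. So the printed hypothesis implies ours.
- The dimension printed in [11, Theorem 2.2] exceeds that of B(2) by $d$, although Simon's argument also gives the smaller value. We index the points by $G$, grouping them as described at the start of [11, §2].

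### Previous proofs

Simon starts from the theorem of Bárány, Shlosman and Szűcs [1] that the space of configurations is highly connected. He regards the Fourier coefficients as a section of a vector bundle and passes to the classifying space $BG$. He then identifies $h$ with a top Chern or Stiefel–Whitney class, using the integral and mod 2 cohomology rings of cyclic groups, the Künneth formula and the Whitney sum formula. Related polynomial criteria are still proved by characteristic classes in his 2026 paper [12].

The case $r=1$, $a=k$ of Theorem B is the topological Tverberg theorem for prime powers, due to Özaydin [8] and Volovikov [14]. Their Borsuk–Ulam lemma for $\mathbb Z_p^k$ gives a second route to Theorem B; compare Leiner and Simon [5, §5]. The proofs of that lemma known to me use equivariant cohomology with spectral or Gysin sequences [2, 13], or characteristic classes [10].

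For $\mathbb Z_2^k$, an elementary Borsuk–Ulam theorem was proved by Ramos [9]. Chan, Chen, Frick and Hull [3] reproved it by a recursion for mapping degrees.

### What is new

The contribution is the proof. We use tuples of polynomials as the domain, and compare any equivariant map with the single explicit map
$$(P_1,\dots,P_k)\longmapsto\Big(\prod_iP_i(j)^{e_{ji}}\Big)_{j=1,\dots,L}.$$
Its zeros are set partitions, and counting them with multiplicity is the same as expanding $h$. This works for all orders $q_i$ at once. Part (b) follows from the same count after multiplication by a phase.

No vector bundles, classifying spaces, characteristic classes, cohomology or spectral sequences occur. No Borsuk–Ulam or Tverberg theorem is assumed, and the connectivity theorem is proved too.

Several ideas are borrowed. The real case of Lemma 1 is Ramos's theorem, and a product of coordinates appears as one component of a test map in [3]. Step 1 of its proof adapts the count by products of linear forms familiar from the multihomogeneous Bézout theorem [6]. Step 2 is the classical prism argument of obstruction theory, sketched for $\mathbb Z_2^k$ in [3]. Lemma 2 is from [1], and we prove it by a standard gluing induction.

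## 2. Tools

We use two textbook facts [4, 7].

**Degree.** A map $F$ from the boundary of an oriented $N$-ball to $\mathbb R^N\setminus0$ has a degree, namely that of $F/|F|$. Degree is homotopy invariant and additive on oriented cycles. If $F$ extends over the ball with finitely many zeros, its degree is the sum of their local degrees. For positive integers $e_j$, the map $(z_j)_j\mapsto(z_j^{e_j})_j$ has local degree $\prod_je_j$ at $0\in\mathbb C^L$. The same holds modulo 2 on $\mathbb R^L$.

**Cellular approximation.** A map from $S^c$ to a cell complex is homotopic to a map into the $c$-skeleton. In particular, $\mathbb R^N\setminus0$ is $(N-2)$-connected.

Here a space is *$c$-connected* if it is nonempty and every map into it from a sphere of dimension at most $c$ extends over the ball. This definition gives the following extension principle.

**(E)** *Let a group act on a polyhedral complex, permuting its cells freely. An equivariant map from an invariant subcomplex, possibly empty, to a $c$-connected space extends equivariantly over all cells of dimension at most $c+1$.*

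Indeed, proceed in order of dimension. Extend over one cell of each orbit, and use the action to define the map on the other cells.

## 3. Counting roots

Let $\mathbb K=\mathbb C$ with arbitrary positive integers $q_1,\dots,q_k$, or let $\mathbb K=\mathbb R$ with all $q_i=2$. Put $\zeta_i=\omega(1/q_i)\in\mathbb K$, and let $\mu_i$ be the group it generates. Fix integers $\alpha_1,\dots,\alpha_k\ge0$ with sum $L\ge1$, and put $N=\dim_{\mathbb R}\mathbb K^L$.

Let $M_i$ be the set of polynomials in $\mathbb K[T]$ of degree at most $\alpha_i$ such that

- the absolute values of the coefficients sum to $1$, and
- the coefficient of $T^{\alpha_i}$ lies in $[0,1]\cdot\mu_i$.

The group $\mu_i$ acts on $M_i$ by scalar multiplication. Over $\mathbb R$, the space $M_i$ is the boundary of a cross-polytope, that is, $S^{\alpha_i}$ with the antipodal action. Over $\mathbb C$, it is the join of $\alpha_i$ circles and the finite set $\mu_i$. We triangulate this join by cutting each circle into $3q_i$ equal arcs. In both cases
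$$M=M_1\times\dots\times M_k$$
is an $N$-dimensional complex whose cells are permuted freely by $\mu_1\times\dots\times\mu_k$.

**Lemma 1.** *Let $e_{ji}$ be integers, and let the generator of $\mu_i$ act on $\mathbb K^L$ by multiplying the $j$-th coordinate by $\zeta_i^{e_{ji}}$. Let $C$ be the coefficient of $y^\alpha=y_1^{\alpha_1}\cdots y_k^{\alpha_k}$ in*
$$\prod_{j=1}^L(e_{j1}y_1+\dots+e_{jk}y_k),$$
*and let $D=\gcd\{q_i:\alpha_i>0\}$. If $D\nmid C$, then every continuous equivariant map $\Psi:M\to\mathbb K^L$ has a zero.*

*Proof.* Adding a multiple of $q_i$ to $e_{ji}$ changes neither the action nor $C$ modulo $D$. So assume that all $e_{ji}>0$. If $\mathbb K=\mathbb R$, then $D=2$, and we read all mapping degrees modulo 2.

Let $B_i\subset M_i$ be the subcomplex on which the coefficient of $T^{\alpha_i}$ lies in $[0,1]$. The remaining coefficients identify $B_i$ with the unit $\ell^1$-ball of $\mathbb K^{\alpha_i}$. Thus $B=\prod_iB_i$ is an $N$-ball, oriented as a subset of $\mathbb K^L$. Its boundary is the union of the pieces
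$$\partial_iB=\{(P_1,\dots,P_k)\in B:\deg P_i<\alpha_i\},\qquad\alpha_i>0 .$$

**Step 1: an equivariant map of degree $C$.** Define the equivariant map $\Phi:M\to\mathbb K^L$ by
$$\Phi_j(P_1,\dots,P_k)=\prod_{i=1}^kP_i(j)^{e_{ji}},\qquad j=1,\dots,L .$$
It vanishes exactly when each of $1,\dots,L$ is a root of some $P_i$. But $P_i$ has at most $\alpha_i$ roots, and $\sum_i\alpha_i=L$. So at a zero, every $P_i$ has degree exactly $\alpha_i$, and the root sets partition $\{1,\dots,L\}$. Conversely, each ordered partition into parts of sizes $\alpha_1,\dots,\alpha_k$ gives exactly one zero in $B$, and it is an interior point.

Fix such a partition, and let $i(j)$ be the index of the part containing $j$. In the interior of $B$, rescale each $P_i$ to be monic. This radial change of coordinates preserves orientation and multiplies each $\Phi_j$ by a positive function, so it preserves local degrees.

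By Lagrange interpolation, the values $z_j=P_{i(j)}(j)$ are $\mathbb K$-affine coordinates on the space of tuples of monic polynomials of degrees $\alpha_1,\dots,\alpha_k$. In these coordinates our zero is the origin, and
$$\Phi_j=u_j(z)\,z_j^{e_{j,i(j)}},\qquad u_j(0)\ne0 .$$
Deforming $u_j(z)$ to $u_j(0)$ shows that the local degree is $\prod_je_{j,i(j)}$. The sum of these products over all the partitions is exactly the coefficient $C$. Hence
$$\deg\Phi|_{\partial B}=C .$$

**Step 2: comparison.** Suppose that $\Psi$ has no zero. Then $\deg\Psi|_{\partial B}=0$.

Let $Y\subset M$ be the invariant $(N-1)$-dimensional subcomplex on which $\deg P_i<\alpha_i$ for some $i$. It contains $\partial B$, and by Step 1 it contains no zero of $\Phi$. Use $\Psi$ on $\{0\}\times Y$ and $\Phi$ on $\{1\}\times Y$. By (E), this extends to an equivariant map $\Theta$ from the $(N-1)$-skeleton of $[0,1]\times Y$ to $\mathbb K^L\setminus0$.

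Orient each $(N-1)$-cell $\tau$ of $\partial B$ as $\partial B$ is oriented. Let $\delta(\tau)$ be the degree of $\Theta$ on the boundary of the prism $[0,1]\times\tau$. When these boundaries are added, the side walls cancel, so
$$\sum_\tau\delta(\tau)=\deg\Phi|_{\partial B}-\deg\Psi|_{\partial B}=C .$$

Each $\tau$ lies in exactly one $\partial_iB$, and $\mu_i$ permutes the cells of $\partial_iB$ in orbits of size $q_i$. By equivariance, $\delta$ is constant on each orbit. Indeed, over $\mathbb C$ the group $\mu_i$ acts on both $\partial_iB$ and $\mathbb C^L$ by rotations, which preserve orientation, and over $\mathbb R$ signs do not matter. So every orbit contributes a multiple of $D$, and $D\mid C$. This is a contradiction. ∎

## 4. The space of configurations

Let $X(q,n)$ be the space of $q$-tuples of points in pairwise disjoint faces of $\Delta^n$. Its cells are the products of $q$ pairwise disjoint nonempty faces.

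**Lemma 2** ([1]). *For $n\ge q-1\ge0$, the space $X=X(q,n)$ is $(n-q)$-connected.*

*Proof.* Use induction on $n$. If $q=1$, then $X$ is a simplex. If $n=q-1$, the claim is only that $X$ is nonempty.

Otherwise put $c=n-q\ge0$, and fix a vertex $v$ of $\Delta^n$. Let $X_i$ be the subcomplex on which no point other than $x_i$ has $v$ in its support. The $X_i$ cover $X$. Any two of them meet in $Z=X(q,n-1)$, which is $(c-1)$-connected. Sliding $x_i$ straight to $v$ is a deformation retraction of $X_i$ onto a copy of $X(q-1,n-1)$, so $X_i$ is $c$-connected.

By (E) for the trivial group, the identity of $Z$ extends over the $c$-skeleton of $X$ to a map $\rho:Z\cup X^{(c)}\to Z$. Apply (E) again, with target $X_i$, to the prisms over the cells of dimension at most $c$ in each $X_i$. This gives a homotopy in $X$, fixed on $Z$, from the inclusion to $\rho$.

Any map into $X$ from a sphere of dimension at most $c$ can therefore be deformed into $X^{(c)}$, and then into $Z\subset X_1$. In $X_1$ it contracts. ∎

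## 5. Proof of Theorem A

The case $m=0$ is trivial, so let $m\ge1$. Let $X$ be the space of configurations, and put $N=n-q+1$. By Lemma 2, $X$ is $(N-1)$-connected. Let $G$ act on $X$ by $(u\cdot x)_g=x_{g+u}$. Then
$$c_\epsilon(u\cdot x)=\chi_\epsilon(u)\,c_\epsilon(x).\tag{1}$$

**(a)** Here $N=2dm$. Since $h\ne0$, some term $Cy^\alpha$ of its expansion over $\mathbb Z$ lies outside the ideal $(q_1y_1,\dots,q_ky_k)$. Hence $\gcd\{q_i:\alpha_i>0\}$ does not divide $C$.

Form $M$ for this $\alpha$, with $\mathbb K=\mathbb C$ and $L=dm$, and identify $\prod_i\mu_i$ with $G$. By (E), there is an equivariant map $\xi:M\to X$. By (1), the map
$$(c_{\epsilon_1}\circ\xi,\dots,c_{\epsilon_m}\circ\xi):M\to\mathbb C^{dm}$$
is equivariant as in Lemma 1, where the rows of $(e_{ji})$ are the $\epsilon_j$, each repeated $d$ times. So it has a zero $P$, and $\xi(P)$ is the required configuration.

**(b)** Here $N=d(2m-m')$. Let $J=\{i\le k':r_i\text{ is even}\}$. Substitute $y_i=w_i^2$ for all $i\le k'$, and $x_i=w_i$ for $i\notin J$. This defines a homomorphism
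$$R\to\mathbb F_2[w_1,\dots,w_{k'},\,x_i:i\in J]/(x_i^2:i\in J).$$
It is injective: the monomials of degree at most one in each $x_i$ span $R$, and they go to distinct nonzero monomials. The image of $h$ is the following product of $N$ linear forms:
$$\tilde h=\prod_{j\le m'}\Big(\sum_{i\le k'}\epsilon_{ji}w_i+\sum_{i\in J}b_{ji}x_i\Big)^d\ \prod_{j>m'}\Big(\sum_{i\le k'}\epsilon_{ji}w_i\Big)^{2d}.$$
Hence some monomial $w^\alpha\prod_{i\in I}x_i$, with $I\subset J$ and $\sum_i\alpha_i+|I|=N$, has odd coefficient in $\tilde h$.

The group $\mathbb Z_2^{k'}\times\mathbb Z^I$ acts on the $N$-dimensional complex
$$W=S^{\alpha_1}\times\dots\times S^{\alpha_{k'}}\times\mathbb R^I$$
by antipodal maps and integer translations. With $\mathbb R^I$ cut into unit cubes, it permutes the cells freely. Let $\gamma_i$ be the standard generator of the $i$-th summand of $G$. Let the $i$-th antipodal map act on $X$ as $r_i\gamma_i$, and the $i$-th unit translation as $\gamma_i$.

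By (E), there is an equivariant map $\xi:W\to X$. Writing $t\in\mathbb R^I$ for the last coordinate of $W$, define
$$\Psi_j=\begin{cases}c_{\epsilon_j}\circ\xi\ :\ W\to\mathbb R^d,&j\le m',\\[4pt] \omega\big(-\sum_{i\in I}\epsilon_{ji}t_i/q_i\big)\cdot(c_{\epsilon_j}\circ\xi)\ :\ W\to\mathbb C^d=\mathbb R^{2d},&j>m'.\end{cases}$$
By (1), the $i$-th antipodal map multiplies $\Psi_j$ by $(-1)^{\epsilon_{ji}}$. The $i$-th unit translation multiplies $\Psi_j$ by $(-1)^{b_{ji}}$ if $j\le m'$, and leaves it unchanged if $j>m'$.

So $\Psi=(\Psi_1,\dots,\Psi_m)$ descends to a map
$$S^{\alpha_1}\times\dots\times S^{\alpha_{k'}}\times(\mathbb R/2\mathbb Z)^I\to\mathbb R^N .$$
Unit translation is the antipodal map of the circle $\mathbb R/2\mathbb Z$. We are therefore in the real case of Lemma 1, and the product of linear forms is $\tilde h$ with $x_i=0$ for $i\in J\setminus I$. The relevant coefficient is odd, so $\Psi$ has a zero. At its image under $\xi$, every $c_{\epsilon_j}$ vanishes, and so does $c_{-\epsilon_j}=\overline{c_{\epsilon_j}}$. ∎

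## 6. Proof of Theorem B

This deduction follows Simon's. Let $G=\mathbb Z_p^k\oplus\mathbb Z_r$.

**Claim.** *Suppose that $A=-A\subset G$ is disjoint from $0\oplus\mathbb Z_r$, and that $n\ge q-1+d|A|$. Then some configuration has $c_\epsilon=0$ for all $\epsilon\in A$.*

By restricting $f$ to a face, we may assume that $n=q-1+d|A|$. Choose one element from each set $\{\epsilon,-\epsilon\}\subset A$, and call these $\epsilon_1,\dots,\epsilon_m$. If $m'$ of them have order two, then $|A|=2m-m'$. Each $\epsilon_j$ has a nonzero entry among its first $k$ coordinates.

If $p$ is odd, then $m'=0$. Reduce the polynomial of A(a) modulo $p$ and set $y_{k+1}=0$. The result is a product of nonzero elements of the integral domain $\mathbb F_p[y_1,\dots,y_k]$. So A(a) applies to $f$, viewed as a map to $\mathbb C^d$.

If $p=2$, use A(b) with $k'=k$. Then $R=\mathbb F_2[x_1,\dots,x_k]$ is an integral domain, and every factor of $h$ is nonzero. This proves the claim.

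For the configuration given by the claim, Fourier inversion reads
$$f(x_g)=\sum_{\epsilon\in G\setminus A}c_\epsilon\,\chi_\epsilon(g).\tag{2}$$
In both cases below $G\setminus A\subset\bar G$, so $f(x_{u+g})=f(x_g)$ for all $u\in H$.

**Case 1.** Let $G\setminus A$ be the union of the coordinate axes numbered $a+1,\dots,k+1$. Then
$$|A|=q-1-[(k-a)(p-1)+r-1],$$
so the claim applies. By (2), $f(x_g)=\sum_{i=a+1}^{k+1}F_i(g_i)$ for some functions $F_i$ of one variable. As $\nu$ runs from $0$ to $\ell-1$, the element $\phi_i^\nu(s_i)$ runs through $S_i$ once. Hence
$$\frac1\ell\sum_{\nu=0}^{\ell-1}f(x_{\phi^\nu(s)})=\frac1\ell\sum_{i=a+1}^{k+1}\sum_{b\in S_i}F_i(b),$$
which depends only on $S$.

**Case 2.** Let $G\setminus A=\{0\}\cup\{\epsilon\in\bar G:\epsilon_{k+1}\ne0\}$. Then
$$|A|=q-1-p^{k-a}(r-1),$$
so the claim applies. Every nontrivial character in (2) sums to zero over each coset of $0\oplus\mathbb Z_r$. Every coset average therefore equals $c_0$. ∎
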